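\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\mb}{\mu_{\rm bif}}
\newcommand{\mV}{\mu_{|\overline{V}}}

\title{{\bf A local proof of exponential mixing\\ for the bifurcation measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of De Th\'elin's theorem that the bifurcation measure is
exponentially mixing, with the same rate. It consists of one integration by
parts in a ball of the parameter space, applied to the equilibrium measures of
compact sets in the target. No compactification and no degree estimate is
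needed, so the theorem extends from algebraic families to all holomorphic
families.
\end{abstract}

Classification: 37A25, 37F46, 37F80.

\section*{Introduction}

The Green measure of an endomorphism of a complex projective space, of degree
$d\geq 2$, is mixing (see \cite{FS}). Dinh, Nguy\^en and Sibony showed in
\cite{DNS} that the correlation between an $L^s$ observable, $s>1$, and a
$C^\nu$ observable, $0\leq\nu\leq 2$, is $O(d^{-n\nu/2})$.

In a parameter space, the corresponding object is the bifurcation measure of
Bassanelli and Berteloot (see \cite{BB}), the top power of DeMarco's
bifurcation current (see \cite{DeM}). De Th\'elin proved in \cite{DT} that, for
algebraic families, it satisfies a mixing estimate with the same rate. The
purpose of this article is to give a simpler proof of that result.

Let $\Lambda$ be a complex manifold of dimension $l=qk$. Consider a holomorphic
family $(f_\lambda)_{\lambda\in\Lambda}$ of endomorphisms of $\Pp^q$ of degree
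$d\geq 2$, and holomorphic marked points $a_1,\dots,a_k:\Lambda\to\Pp^q$. The
role of the iterates is played by the maps
$$p_n:\Lambda\longrightarrow(\Pp^q)^k,\qquad
p_n(\lambda)=\big(f_\lambda^n(a_1(\lambda)),\dots,f_\lambda^n(a_k(\lambda))\big).$$
We write $T_{a_j}$ for the bifurcation current of $a_j$, and
$\mb=T_{a_1}^q\wedge\dots\wedge T_{a_k}^q$. The definitions are recalled in
paragraphs \ref{prelim}, \ref{integrals} and \ref{background}.

\begin{Thm}\label{main}
Let $\mu$ be a locally moderate positive measure on an open set
$U\subset(\Pp^q)^k$, and let $V\Subset U$ and $W\Subset\Lambda$. Given
$1<s<+\infty$ and $0\leq\nu\leq 2$, there is a constant $C$ such that
$$\left|\int\psi(p_n)\,\varphi\,\frac{p_n^*(\mV)}{d^{ln}}
-\int\psi\,d\mV\int\varphi\,d\mb\right|
\leq C\,d^{-n\nu/2}\,|\psi|_{L^s(\mV)}\,|\varphi|_{C^\nu}$$
for all $n\in\Nn$, all $\psi\in L^s(\mV)$ (in particular all dsh functions
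$\psi$) and all $\varphi\in C^\nu$ supported in $\overline W$.
\end{Thm}

Theorem 1 of \cite{DT} is the case where $\Lambda$ is quasi-projective, the
family and the marked points are algebraic, $\mb\neq0$ and $\psi$ is dsh. As in
\cite{DT}, the mixing statement is obtained by choosing $\mu=\mb$.

\begin{Cor}\label{cor}
If $\Lambda$ is an open subset of $(\Pp^q)^k$ and $V\Subset\Lambda$, the
inequality of Theorem \ref{main} holds with $\mu=\mb$ and $W=V$.
\end{Cor}

The proof in \cite{DT} has three parts. The first, modelled on \cite{DNS}, is a
theorem on the push-forward of dsh functions by meromorphic maps, which is
applied on a compactification of $\Lambda$. The second bounds two degrees of
$p_n$, by means of B\'ezout's inequality and the hypothesis $\mb\neq 0$. The
third is a local integration by parts, which shows that $d^{-ln}p_n^*\Omega^l$
tends to $\mb$ at speed $d^{-n}$, for a K\"ahler form $\Omega$ on $(\Pp^q)^k$.
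Interpolation theory is then applied to the first and third parts.

Our observation is that the third part suffices. If $\Omega$ is replaced by
$\Omega_u:=\Omega+dd^cu$, with $u$ bounded and $\Omega$-psh, the potential of
$d^{-n}p_n^*\Omega$ changes by $d^{-n}u\circ p_n$. This has the same order as
the error that was already there. So the same computation controls the
pull-backs of all the measures $\Omega_u^l$, and we conclude with the following
criterion, in which no dynamics appears.

\begin{Thm}\label{crit}
Let $(X,\Omega)$ be a compact connected K\"ahler manifold of dimension $l$ with
$\int\Omega^l=1$. Let $\mu$ be a locally moderate positive measure on an open
set $U\subset X$, and let $V\Subset U$. There are constants $\alpha,A>0$ with
the following property. If a Borel function $h:X\to\Rr$ is
$\Omega_u^l$-integrable and satisfies
$$\left|\int h\,\Omega_u^l\right|\leq(1+|u|_\infty)^l$$
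for every bounded $\Omega$-psh function $u$, then
$$\mV\{|h|>t\}\leq A\,e^{-\alpha t^{1/l}}\qquad\mbox{for all }t>0.$$
In particular, for $1\leq r<+\infty$, the norm $|h|_{L^r(\mV)}$ is bounded by a
constant independent of $h$.
\end{Thm}

The proof takes a few lines, and its two ideas are classical. Integrating
against a measure with bounded potential carried by the exceptional set is a
standard device of value distribution theory (see \cite{MSS} and \cite{BS}; for
sequences of rational maps, compare \cite{RS}). Estimating the size of a compact
set by the supremum of its extremal function is the method behind the
Alexander--Taylor inequality and the volume--capacity estimates (see \cite{AT},
\cite{GZ} and \cite{DN}). What we add is their use in place of the global parts
of \cite{DT}. No result of \cite{DT} is used. Its intermediate theorem on
meromorphic maps is bypassed, and we do not reprove it.

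The first section lists the facts of pluripotential theory that we quote,
defines the integrals and proves Theorem \ref{crit}. The second recalls the
construction of $\mb$ and proves Theorem \ref{main} and its corollary.

\section{Proof of Theorem \ref{crit}}

\subsection{Preliminaries}\label{prelim}

Let $(X,\Omega)$, $\mu$, $U$ and $V$ be as in Theorem \ref{crit}. A function $u$
on $X$ is $\Omega$-psh if $u+\rho$ is psh for every local potential $\rho$ of
$\Omega$. We use three standard facts.

\begin{itemize}
\item[(a)] (See \cite{BT} and \cite[Chapter III]{Dem}.) For bounded psh
functions $w_1,\dots,w_j$ on a domain $D\subset\Cc^l$, the product
$dd^cw_1\wedge\dots\wedge dd^cw_j$ is a positive closed current. It is symmetric
in the $w_i$, invariant under biholomorphisms, and continuous under uniform or
decreasing limits of bounded psh functions. It has no mass on proper analytic
subsets. Its mass on a compact set $K\subset D$ is at most
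$C(K,D)\,|w_1|_\infty\cdots|w_j|_\infty$ (the Chern--Levine--Nirenberg
inequality). If $u$ is bounded and $\Omega$-psh, $\Omega_u^l$ is a probability
measure on $X$.

\item[(b)] (See \cite[Proposition 2.7]{GZ}.) The $\Omega$-psh functions with
$\sup_Xu=0$ form a compact subset of $L^1(X)$.

\item[(c)] (Equilibrium measure; see \cite[Theorem 5.2]{GZ} and
\cite[Theorem 7.1]{BT}.) If $K\subset X$ is compact and not pluripolar, there is
a bounded $\Omega$-psh function $u\geq0$ such that $u=0$ on $K$ outside a
pluripolar set and $\Omega_u^l$ is supported in $K$. It is the upper
semicontinuous regularization of
$\sup\{v : v\mbox{ is $\Omega$-psh and }v\leq0\mbox{ on }K\}$.
\end{itemize}

Following \cite{DNS}, we call $\mu$ locally moderate when, for each open set
$U'\subset U$, each compact set $K\subset U'$ and each compact family of psh
functions $v$ on $U'$, the integrals $\int_Ke^{-\alpha v}d\mu$ are uniformly
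bounded for some $\alpha>0$. Such a measure vanishes on pluripolar sets.

Cover $\overline V$ by finitely many compact sets, each inside an open subset of
$U$ on which $\Omega$ has a bounded potential $\rho$. By (b), the definition
applies to the functions $u+\rho$ with $\sup_Xu=0$. Keeping the smallest of the
exponents, we get $\alpha,A_0>0$ such that
\begin{equation}\label{moderate}
\int e^{-\alpha u}\,d\mV\leq A_0
\qquad\mbox{for every $\Omega$-psh function $u$ with }\sup_Xu=0.
\end{equation}
A dsh function is, outside a pluripolar set, a multiple of a difference of two
$\Omega$-psh functions. By (\ref{moderate}), it belongs to $L^s(\mV)$ for every
$s<+\infty$.

\subsection{About the integrals in Theorem \ref{main}}\label{integrals}

Let $p$ be a holomorphic map from a complex manifold $Y$ of dimension $l$ to
$X$, and let $R\subset Y$ be the open set where its Jacobian does not vanish.
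For $\varphi$ continuous with compact support in $Y$, put
$$p_*\varphi(x)=\sum_{y\in R\cap p^{-1}(x)}\varphi(y).$$
Only finitely many terms are nonzero: the points $y$ are irreducible components
of the analytic set $p^{-1}(x)$, and these form a locally finite family. The
first integral in Theorem \ref{main} is defined by duality:
\begin{equation}\label{duality}
\int\psi(p_n)\,\varphi\,p_n^*(\mV):=\int\psi\;(p_n)_*\varphi\;d\mV.
\end{equation}
Its convergence will come out of the proof.

For an algebraic family this agrees with the definition in \cite{DT}, where the
sum runs over a fiber of the closure of the graph of $p_n$. Indeed, the part of
that closure which does not lie over $\Lambda$ has dimension less than $l$. Its
image and the critical values of $p_n$ are therefore contained in a proper
algebraic subset of $(\Pp^q)^k$. This subset is $\mu$-negligible, and the two
sums coincide outside it.

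We need the change of variables formula in the following form.

\begin{Lem}\label{change}
The function $p_*\varphi$ is Borel. If $u$ is bounded and $\Omega$-psh, then
$p_*\varphi$ is $\Omega_u^l$-integrable and
$$\int_Xp_*\varphi\;\Omega_u^l
=\int_Y\varphi\,\big(p^*\Omega+dd^c(u\circ p)\big)^l.$$
\end{Lem}

\begin{proof}
We may suppose that $Y$ is connected and that $\varphi\geq0$. Split $R$ into
countably many Borel sets, each contained in an open set on which $p$ is
biholomorphic. Summing over these pieces shows that $p_*\varphi$ is Borel, and
gives the formula with $R$ in place of $Y$.

If $R\neq\emptyset$, then $Y\setminus R$ is a proper analytic subset, which has
no mass by (a). If $R=\emptyset$, write locally $\Omega_u=dd^cv$ and take smooth
psh functions $v_i$ decreasing to $v$. Then
$(dd^c(v_i\circ p))^l=p^*(dd^cv_i)^l=0$, so the measure on the right is zero by
(a).
\end{proof}

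\subsection{Proof of Theorem \ref{crit}}

Let $K\subset\overline V\cap\{h>t\}$ be a compact set with $\mu(K)>0$. It is not
pluripolar. Take the function $u$ given by (c), and set
$M=\sup_Xu=|u|_\infty$. Since $\Omega_u^l$ is a probability measure on $K$,
$$t\leq\int h\,\Omega_u^l\leq(1+M)^l.$$
Since $u=0$ at $\mu$-almost every point of $K$, inequality (\ref{moderate})
applied to $u-M$ gives $e^{\alpha M}\mu(K)\leq A_0$. Hence
$$\mu(K)\leq A_0\,e^{-\alpha M}\leq A_0\,e^{\alpha}\,e^{-\alpha t^{1/l}}.$$
By inner regularity, $\mV\{h>t\}$ satisfies the same bound. The argument also
applies to $-h$, which proves the first assertion with $A=2A_0e^\alpha$. The
second follows from
$$\int|h|^r\,d\mV\leq rA\int_0^{+\infty}t^{r-1}e^{-\alpha t^{1/l}}\,dt<+\infty.
\eqno\Box$$

\section{Proof of Theorem \ref{main}}

\subsection{Background in bifurcation theory}\label{background}

The construction below is the usual one (see \cite{DeM}, \cite{BB} and
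\cite{DF}). Let $\omega$ be the Fubini--Study form on $\Pp^q$, with
$\int\omega^q=1$, and normalize $dd^c$ so that $\omega$ lifts to
$dd^c\log\|z\|$ on $\Cc^{q+1}\setminus\{0\}$. Write $B_t$ for the ball of center
$0$ and radius $t$ in $\Cc^l$.

Each parameter is the center of a chart $B_4$ on which the $f_\lambda$ lift to
homogeneous polynomial maps $F_\lambda$ of $\Cc^{q+1}$, holomorphic in
$\lambda$, and the $a_j$ lift to holomorphic maps
$\widetilde a_j:B_4\to\Cc^{q+1}\setminus\{0\}$. Put
$$g_{j,n}(\lambda)=d^{-n}\log\|F_\lambda^n(\widetilde a_j(\lambda))\|.$$
This is a smooth psh function, and $dd^cg_{j,n}=d^{-n}p_n^*\,pr_j^*\omega$,
where $pr_j$ is the $j$-th projection of $(\Pp^q)^k$. By homogeneity and
compactness, $\log\|F_\lambda(z)\|-d\log\|z\|$ is bounded for $\lambda\in B_3$
and $z\neq0$. So $g_{j,n+1}-g_{j,n}=O(d^{-n})$ on $B_3$, and $g_{j,n}$ converges
uniformly, at speed $d^{-n}$, to a bounded continuous psh function $g_j$. The
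bifurcation current of $a_j$ is $T_{a_j}=dd^cg_j$.

From now on, $X=(\Pp^q)^k$ and $\Omega=c\sum_jpr_j^*\omega$, where
$c^l=(q!)^k/l!$. Then
$\Omega^l=pr_1^*\omega^q\wedge\dots\wedge pr_k^*\omega^q$ has mass $1$. The
functions $G_n=c\sum_jg_{j,n}$ and $G=c\sum_jg_j$ satisfy, on $B_3$,
\begin{equation}\label{green}
dd^cG_n=d^{-n}p_n^*\Omega,\qquad|G_n-G|_\infty=O(d^{-n}),\qquad(dd^cG)^l=\mb.
\end{equation}
The last equality is the limit of
$(dd^cG_n)^l=(dd^cg_{1,n})^q\wedge\dots\wedge(dd^cg_{k,n})^q$.

\subsection{Proof of Theorem \ref{main}}

We may take $\varphi$ real and nonzero. Using a smooth partition of unity near
$\overline W$, chosen independently of $\varphi$, we may also assume that
$\varphi$ is supported in the ball $B_1$ of one of the above charts. Finally, we
normalize $|\varphi|_{C^\nu}=1$. Define on $X$
$$h_n=d^{-ln}(p_n)_*\varphi-\int\varphi\,d\mb.$$

\begin{Lem}\label{key}
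There is a constant $C_0$, independent of $n$ and $\varphi$, such that every
bounded $\Omega$-psh function $u$ satisfies
$$\left|\int h_n\,\Omega_u^l\right|\leq C_0\,d^{-n\nu/2}\,(1+|u|_\infty)^l.$$
\end{Lem}

Admit this for a moment, and let $r$ be the conjugate exponent of $s$. Theorem
\ref{crit}, applied to $C_0^{-1}d^{n\nu/2}h_n$, gives
$|h_n|_{L^r(\mV)}\leq Cd^{-n\nu/2}$. By (\ref{duality}) and H\"older's
inequality, the left-hand side in Theorem \ref{main} is
$$\left|\int\psi\,h_n\,d\mV\right|\leq C\,d^{-n\nu/2}\,|\psi|_{L^s(\mV)},$$
as required.

\begin{proof}[Proof of Lemma \ref{key}]
The symbol $\lesssim$ hides constants independent of $n$, $\varphi$ and $u$. Set
$N=1+|u|_\infty$ and
$$w=G_n+d^{-n}\,u\circ p_n.$$
By (\ref{green}), $w$ is psh on $B_3$, with
$dd^cw=d^{-n}(p_n^*\Omega+dd^c(u\circ p_n))$ and
$$|w-G|_\infty\lesssim Nd^{-n},\qquad|w|_\infty\lesssim N.$$
As $\Omega_u^l$ has mass $1$, Lemma \ref{change} gives
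$\int h_n\,\Omega_u^l=\int\varphi\,d\sigma$, where
$$\sigma=(dd^cw)^l-(dd^cG)^l=dd^c\big((w-G)S\big),\qquad
S=\sum_{i=0}^{l-1}(dd^cw)^i\wedge(dd^cG)^{l-1-i}.$$
By the Chern--Levine--Nirenberg inequality, the masses of $|\sigma|$ and of $S$
on $\overline{B_2}$ are $\lesssim N^l$ and $\lesssim N^{l-1}$ respectively.
Therefore, for any smooth function $\chi$ supported in $\overline{B_2}$,
\begin{equation}\label{parts}
\begin{split}
\left|\int\varphi\,d\sigma\right|
&\leq\left|\int(\varphi-\chi)\,d\sigma\right|
+\left|\int(w-G)\,dd^c\chi\wedge S\right|\\
&\lesssim N^l\big(|\varphi-\chi|_\infty+d^{-n}|D^2\chi|_\infty\big).
\end{split}
\end{equation}

For $\chi$ we take the usual regularization of $\varphi$. Fix an even smooth
function $\theta$ of integral $1$ supported in $B_1$. For $0<\epsilon\leq1$, put
$\theta_\epsilon(y)=\epsilon^{-2l}\theta(y/\epsilon)$ and
$\chi=\varphi*\theta_\epsilon$. The second difference
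$$\Delta(x,y)=\varphi(x+y)+\varphi(x-y)-2\varphi(x)$$
satisfies $|\Delta(x,y)|\lesssim\|y\|^\nu$. This is immediate for $\nu\leq1$,
and for $\nu>1$ it follows from
$\Delta(x,y)=\int_0^1(D\varphi(x+ty)-D\varphi(x-ty))\,y\,dt$. Since
$\theta_\epsilon$ and $D^2\theta_\epsilon$ are even, with integrals $1$ and $0$,
we have
$$\chi(x)-\varphi(x)=\frac12\int\Delta(x,y)\,\theta_\epsilon(y)\,dy,\qquad
D^2\chi(x)=\frac12\int\Delta(x,y)\,D^2\theta_\epsilon(y)\,dy.$$
Hence $|\varphi-\chi|_\infty\lesssim\epsilon^\nu$ and
$|D^2\chi|_\infty\lesssim\epsilon^{\nu-2}$. With $\epsilon=d^{-n/2}$, the
right-hand side of (\ref{parts}) is $\lesssim N^ld^{-n\nu/2}$. This proves the
lemma, and with it Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Green function $\lim d^{-n}\log\|F_\lambda^n(z)\|$ is locally H\"older
continuous in $(\lambda,z)$ for $z\neq0$ (see \cite[Proposition 1.2]{BB}), so
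$G$ is locally H\"older continuous. The Monge--Amp\`ere measure of a H\"older
continuous psh function is locally moderate (see \cite[Corollary 1.2]{DNS}). By
(\ref{green}), Theorem \ref{main} then applies with $U=\Lambda$ and $\mu=\mb$.
\end{proof}

\begin{Rem}
For an algebraic family with $\mb\neq 0$ and for $\nu=2$, the argument of
\cite{DT} gives a tail of order $e^{-\alpha t}$ for $d^nh_n$ as an intermediate
step. When $l>1$, this is finer than our $e^{-\alpha t^{1/l}}$. Theorem
\ref{main} only involves the moments of $h_n$, so the difference does not affect
it.
\end{Rem}

\end{document}
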